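# The Gessel–Petersen conjecture in type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel conjectured that the joint distribution of descents and inverse descents on the symmetric group is two-sided γ-positive. Petersen extended the conjecture to all finite Coxeter groups, and Lin proved it in types A and B. We prove it in type D, the remaining infinite family.

## 1. Introduction

For a finite Coxeter group $W$ of rank $n$ there are unique integers $\gamma_{i,j}(W)$ such that
$$
W(s,t):=\sum_{\pi\in W}s^{\operatorname{des}(\pi)}t^{\operatorname{des}(\pi^{-1})}=\sum_{2i+j\le n}\gamma_{i,j}(W)\,(st)^i(s+t)^j(1+st)^{n-2i-j}.
$$
Gessel conjectured in 2005 that they are nonnegative for the symmetric groups. Petersen [P, Conjecture 1] conjectured this for every $W$.

**Previous results.** Lin [L], building on recurrences of Visontai [V], proved the conjecture in types A and B; see also the survey [A, §2.1.3]. Petersen computed the coefficients for groups of small rank and of exceptional type [P, Tables 2 and 4]. In type D for general $n$, Chow [C] and Stembridge [S] proved the one-sided consequence $\sum_j\gamma_{i,j}\ge0$. To our knowledge, the two-sided statement has remained open.

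**Theorem 1.** *For all $n\ge4$ and all $i,j$, we have $\gamma_{i,j}(D_n)\ge0$.*

The cases $i\le1$ hold for every $W$. Only the identity has no descents, so $\gamma_{0,j}=\delta_{j0}$. Hence $\gamma_{1,j}=[st^{j+1}]W(s,t)-n\delta_{j0}$. This is nonnegative because each simple reflection contributes $st$.

**Corollary 2.** *The Gessel–Petersen conjecture holds for every finite Coxeter group.*

*Proof.* Since $W(s,t)$ is multiplicative, we may assume that $W$ is irreducible. Types A, B and D follow from [L] and Theorem 1. In rank at most 4, the only coefficient with $i\ge2$ is $\gamma_{2,0}$. It is a one-sided γ-coefficient, so it is nonnegative by [S, Theorem 1.2]. For $E_6,E_7,E_8$ we rely on Petersen's computations [P, Table 4]. ∎

**Method.** Chen and Lin [CL], in the spirit of Foata and Strehl [FS], prove symmetry and γ-positivity by separating fixed letters from letters that can be moved by commuting involutions. For a signed permutation $\pi$, the analogous involutions are sign changes, and the first letter is movable when $|\pi_1|<|\pi_2|$. Types B and D differ at this letter.

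The series in Section 5 give an algebraic splitting that resembles making this separation for $\pi$ and $\pi^{-1}$ simultaneously. We combine them with Lin's device [L] of controlling the negative terms of a recurrence through the support of its solution. The proof is algebraic, and it does not give a combinatorial interpretation of $\gamma_{i,j}$.

## 2. Notation and an induction principle

Let $u,v,\omega$ be variables of degrees $1,1,2$. Put
$$
\sigma=u+v,\qquad \Delta=u-v,\qquad q=4uv=\sigma^2-\Delta^2,\qquad \partial=\tfrac12(\partial_u+\partial_v).
$$
The derivation $\partial$ sends $\sigma,\Delta,q$ to $1,0,2\sigma$.

The monomial $\omega^{\ell/2}v^ju^k$ has *level* $\ell$ and *type* $(\ell,k)$. Put $K=\ell+1$ and $\kappa=j+k$. We also regard $\ell,K,\kappa$ as the operators that multiply each monomial by these numbers. **Operators act on everything to their right.** For example, $\ell\omega=\omega(\ell+2)$ and $\partial\sigma=1+\sigma\partial$.

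Inequalities are coefficientwise. If $F\ge0$, then $\sigma\partial F\ge\kappa F/2$.

For functions $a,b,c$ of $\ell$, define
$$
[a,b,c]=a\sigma+bq\partial+(c+\sigma\partial)\partial\omega .
$$
We also use
$$
\Pi=K\sigma+q\partial,\qquad \Theta=K\sigma+\partial\omega,\qquad \Lambda=\ell q+(\ell+2\sigma\partial)\omega,\qquad \mathfrak c=\ell+\sigma\partial .
$$
For a series $F=\sum_NF_Nz^N$, set
$$
\mathsf dF=2(1-z\Delta)\frac{dF}{dz},\qquad F^\flat=(1-uz)F.
$$
Thus
$$
2(N+1)F_{N+1}=(\mathsf dF)_N+2N\Delta F_N. \tag{1}
$$
In formulas involving series, $N$ denotes the index of the coefficient being considered.

For $\mathcal O=[a,b,c]$, the Leibniz rule gives
$$
\begin{gathered}
\mathcal Ou-u\mathcal O=\mathcal Ov-v\mathcal O=\tfrac12\big(bq+(c+2\sigma\partial)\omega\big),\\
\partial\mathcal O-\mathcal O\partial=a+2b\sigma\partial+\partial^2\omega,\\
\mathsf d(zF)=z\,\mathsf dF+2(1-z\Delta)F,\qquad (\partial F)^\flat=\partial F^\flat+zF/2 .
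\end{gathered}\tag{2}
$$
In particular, if $\mathsf dF=\mathcal OF+S$, then
$$
\mathsf dF^\flat=(\mathcal O-2u)F^\flat+S^\flat+\tfrac z2\big((b-1)q+(c+2\sigma\partial)\omega\big)F. \tag{3}
$$
The derived recurrences below are obtained by substituting the definitions and applying these rules.

**Induction principle.** Suppose that $F_N\ge0$ and
$$(\mathsf dF)_N\ge([a,b,c]+a'u+a''v)F_N.$$
In (1), the level-preserving part of this operator multiplies each monomial by
$$
(a+a'+2bj+2N)\,u+(a+a''+2bk-2N)\,v .
$$
Call these two coefficients the *$u$-weight* and the *$v$-weight*. In all our applications, the $u$-weight and the level-raising part are nonnegative. Multiplication by $v$ preserves type. Therefore:

> The coefficients of type $(\ell,k)$ in $F_{N+1}$ are nonnegative if the $v$-weight of that type is nonnegative, or if $F_N$ has no monomial of that type.

## 3. A formula for type D

Write
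$$\mathcal D_n=\sum_{i,j}\gamma_{i,j}(D_n)(\omega/16)^iv^ju^{n-2i-j}.$$
By Section 1, it suffices to prove that $\mathcal D_n$ is nonnegative at levels $\ell\ge4$.

Define series $B,C,P,Q$ by $B_0=P_0=1$, $Q_0=0$, $C_0=\sigma$ and
$$
\begin{aligned}
\mathsf dB&=([K^2,K,\ell]+\Delta)B,& \mathsf dP&=[\ell K,\ell,\ell]P+\mathfrak c\,\omega Q,\\
\mathsf dC&=[\ell^2,\ell,\ell-1]C,& \mathsf dQ&=[K(K+1),K,K]Q+(\mathfrak c+1)P .
\end{aligned}\tag{4}
$$
The polynomials $B_N,C_N,P_N,Q_N$ are homogeneous of degrees $N,N+1,N,N-1$. Put
$$
\begin{gathered}
\beta=zB/2,\qquad A=B-\Delta\beta,\qquad Z=\omega Q,\\
p=(\Pi+\partial\omega)P+\partial\sigma Z,\qquad w=KQ-\partial P,\qquad p'=p+qw .
\end{gathered}
$$
Finally let $\mathcal N=1+\frac z2\mathsf d$, so that $(\mathcal NF)_N=(N+1)F_N-(N-1)\Delta F_{N-1}$.

**Proposition 3.** *For $n\ge2$,*
$$
\mathcal D_n=[z^n]\Big(2A-zp-\tfrac z2(q+\omega)w+\tfrac z4\mathcal NC\Big). \tag{5}
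$$
*Moreover,*
$$
\mathsf dw=[K(K+1),K,K+1]w+\partial p,\qquad \mathsf dp'=[\ell K,K,\ell-1]p'-3\Delta^2\partial\omega w. \tag{6}
$$

*Proof.* Let $e=\frac{1+s}{1-s}$ and $f=\frac{1+t}{1-t}$, and let
$$\nabla_1=2s\partial_s=(e^2-1)\partial_e,\qquad \nabla_2=2t\partial_t=(f^2-1)\partial_f.$$
By homogeneity we may specialize to $\Delta=1$, $\sigma=ef$, $\omega=(e^2-1)(f^2-1)$. Then $\mathcal D_n=D_n(s,t)/((1-s)(1-t))^n$.

Put $\xi=s/(1-s)$. For $\pi\in D_n$, let $\chi_s(\pi)$ be the sum of $\xi^{\dim\tau}$ over the faces $\tau$ of the Coxeter fan fixed by $\pi$. Orbits of pairs of faces correspond to parabolic double cosets. Counting these by their minimal representatives, and applying Burnside's lemma, gives
$$
\mathcal D_n=\frac1{|D_n|}\sum_\pi\chi_s(\pi)\chi_t(\pi).
$$

A fixed face is fixed pointwise. The fixed space of $\pi$ has one coordinate $y_a$ for each of its $c$ positive cycles. The arrangement induced on this space is that of type $B_c$ with $\varphi$ coordinate hyperplanes removed. Here $\varphi=\#\{i:\pi(i)=i\}$ if $\pi$ has no negative cycle, and $\varphi=0$ otherwise. Note that $\varphi>0$ forces $c\ge2$.

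The face enumerator of type $B_c$ is $(1-s)\sum_m(2m+1)^cs^m$. Restoring a hyperplane $y_a=0$ cuts exactly the faces on which $|y_a|$ is strictly smaller than every other $|y_b|$. Each new wall of dimension $d$ adds $(1+\xi)\xi^d$ to the enumerator. The walls are the signed ordered partitions of the other $c-1$ coordinates, so together they add $\sum_m(2m)^{c-1}s^m$. Hence
$$
\chi_s(\pi)=(\nabla_1+e)^c1-\tfrac{\varphi}{2}\nabla_1^{c-1}e .
$$

By the exponential formula for signed cycles, the averages over $D_n$ of $y^c$, $\varphi y^{c-1}$ and $\varphi^2y^{c-1}$ are, respectively, the coefficients of $z^n$ in
$$
(2-z)(1-z)^{-(y+1)/2},\qquad z(1-z)^{-y/2},\qquad z(1+zy/2)(1-z)^{-y/2}.
$$

On polynomials in $u,v,\omega$ we have $\nabla_1=(e^2-1)f\partial+e\ell$, and symmetrically for $\nabla_2$. The elements $x=(e^2-1)f^2$ and $\bar x=(f^2-1)e^2$ satisfy $x+\bar x=q+\omega$ and $x\bar x=\omega\sigma^2$. It follows that
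$$(\nabla_1+e)(\nabla_2+f)=[K^2,K,\ell],\qquad \nabla_1\nabla_2=[\ell^2,\ell,\ell-1].$$
The same rules and (4) give
$$
\begin{gathered}
(1-z)^{-\nabla_1(\nabla_2+f)/2}e=eP+(e^2-1)fQ,\\
(\nabla_2+f)\big(eP+(e^2-1)fQ\big)=p+xw .
\end{gathered}
$$
The four terms of $\chi_s\chi_t$ therefore contribute $2A$, $-\frac z2(p+xw)$, $-\frac z2(p+\bar xw)$ and $\frac z4\mathcal NC$. This proves (5).

Since $\nabla_1$ commutes with $\nabla_2+f$, we have $\mathsf d(p+xw)=\nabla_1(\nabla_2+f)(p+xw)$. Comparing coefficients of $x$ and $1$ gives the first equation of (6) and
$$\mathsf dp=[\ell K,\ell,\ell-1]p+\sigma(2\ell+\sigma\partial)\omega w.$$
These two equations imply the second equation of (6). ∎

For example, with $m=\omega/16$,
$$
\begin{aligned}
\mathcal D_4&=u^4+m(26u^2+12uv+2v^2)+16m^2,\\
\mathcal D_5&=u^5+m(64u^3+69u^2v+18uv^2+v^3)+m^2(248u+88v).
\end{aligned}
$$

## 4. Inequalities for the basic series

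Let $\rho=\sqrt\omega$, which has level 1. Put $\mathfrak a=\rho\partial$ and $T=P+\rho Q$. Then $T_N$ has degree $N$, and
$$
\mathsf dT=(\Omega+\mathfrak c\rho)T,\qquad \Omega=[\ell K,\ell,\ell]=\ell\Pi+\mathfrak c\rho\mathfrak a .
$$

**Lemma 4.** *For $N\ge1$, the polynomials $B_N,C_N,T_N$ are nonnegative. Their monomials satisfy, respectively,*
$$
2N\le K(K+2k)-1,\qquad 2N\le\ell(\ell+2k),\qquad 2N\le\ell(K+2k).
$$
*In particular, the monomials of $Q_N$ satisfy $2N\le K(K+1+2k)$.*

*Proof.* The claims hold for $B_1=u$, $C_1=\omega/2$ and $T_1=\rho/2$. Each bound is even, and the $v$-weight equals the bound minus $2N$. Thus this weight is either zero or at least 2.

Every other term of the recurrences changes the type $(\ell,k)$ to one of

- $(\ell,k+1)$;
- $(\ell+2,k')$ with $k'\ge\max(k-2,0)$;
- for $T$ only, $(\ell+1,k')$ with $k'\ge\max(k-1,0)$.

Each of these changes raises the bound by at least 2. ∎

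**Lemma 5.** *The series $R=(\ell-1-\mathfrak a)T$ is nonnegative at indices $N\ge1$.*

*Proof.* We have $\mathfrak a\ell=(\ell-1)\mathfrak a$, $\mathfrak a\mathfrak c=\mathfrak c\mathfrak a$ and $\mathfrak a\Pi=\ell\rho+(\Pi+\sigma)\mathfrak a$. These give
$$
\mathsf dR=\Omega R+(\Pi+\mathfrak c\rho)\mathfrak aT .
$$
Now $R_1=0$ and $R\le(\ell-1)T$, so Lemma 4 lets us apply the induction principle. ∎

The odd levels of $R$ give
$$
r:=\ell Q-\partial P=w-Q\ge0,\qquad\text{hence}\qquad \partial\omega P\le(\ell-2)Z. \tag{7}
$$
They also give
$$
\mathsf dr=[K(K+1),K,K]r+S,\qquad S=((\ell+2)\sigma+q\partial)\partial P+(K+\sigma\partial)\partial Z. \tag{8}
$$

**Lemma 6.** *At every index $N\ge1$,*
$$
(N+1)Q-2w\ge\tfrac{N-1}{2}uzQ,\qquad \partial Z\ge\tfrac12(\ell-\kappa-1)P. \tag{9}
$$

*Proof.* Put $G_N=\frac{N-1}2uT_{N-1}$ and $M_N=(N-1)T_N-2R_N-G_N$. The odd and even levels of $M\ge0$ imply (9), so we prove $M\ge0$ by induction.

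We have $M_1=0$. At level 1, $T_N=\rho u^{N-1}/2$ and $M_N=(N-1)T_N/2$. It remains to treat levels $\ell\ge2$.

The series $G$ has no monomials with $k=0$. For $k\ge1$, the $u$-weight in the recurrence for $T$ gives
$$
G\le\frac{N(N-1)}{\ell K+2N-2}\,T\le\kappa T, \tag{10}
$$
where the second inequality uses $N=\ell+\kappa$. By (1) and (2), with all series on the right at index $N$,
$$
\begin{aligned}
2(N+1)M_{N+1}={}&(\Omega-\Pi+2N\Delta)M\\
&+\Pi\big((\kappa+1)T-G\big)+2(\Delta+\ell v)G-2NvT\\
&+\mathfrak c\rho\big((N-\mathfrak a)T-G\big)+\big((\ell+2\sigma\partial)\omega+\sigma\rho\big)\frac{G}{2u}.
\end{aligned}
$$
The third line is nonnegative by (10), since Lemma 5 gives $(N-\mathfrak a)T\ge(\kappa+1)T$.

In the second line, the part that multiplies monomials by $u$ is nonnegative. The part that multiplies them by $v$ is
$$
(K+2k)\big((\kappa+1)T-G\big)+2(\ell-1)G-2NT .
$$
Each coefficient is affine in the corresponding coefficient of $G$. At $G=0$ the expression is at least $(\ell-1)(\kappa-1)T$. At $G=\kappa T$ with $k\ge1$, it is at least $((\ell-2)(2\kappa-1)+1)T$.

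So the only negative contribution comes from the monomial $\rho^N$, where $\kappa=0$. It equals $-(\ell-1)vT$. The third line compensates for it as follows. At level $N-1$, the polynomial $G_N$ is a multiple of $u\rho^{N-1}$, so $\partial G=G/(2u)$ there. Hence the third line is at least $2\sigma\mathfrak aT$ at level $N$. At that level, $M_N\ge0$ says $2\mathfrak aT\ge(\ell-1)T$.

It remains to treat the types whose $v$-weight $(\ell-1)(K+2k)-2N$ is negative. For these we use
$$M_{N+1}\ge(N+2-2\ell)T_{N+1}-G_{N+1}.$$
If $k=0$, then $2N\ge\ell^2\ge4\ell-4$, and we are done. If $k\ge1$, then $2N>(\ell-1)(\ell+3)$. By (10) at index $N+1$, it suffices to show
$$
N(N+\ell^2-3\ell+3)\ge2\ell(\ell^2-1).
$$
For $\ell=2$ this follows from $N\ge3$. For $\ell\ge3$ it follows from $N\ge2\ell$ and $N\ge3\ell-4$. ∎

## 5. Splitting at the first letter

Define
$$
Y=\frac{P+\sigma Q-A}{\Delta^2},\qquad U=\frac{\sigma P+Z-C}{\Delta^2},\qquad X=Q-\sigma Y-\beta,\qquad V=P-\sigma U .
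$$
Equivalently,
$$
\begin{aligned}
Q&=X+\sigma Y+\beta,& B^\flat&=P+\sigma X+qY,\\
P&=V+\sigma U,& C&=\sigma V+qU+Z.
\end{aligned}\tag{11}
$$
Applying (2) to (4) gives
$$
\begin{aligned}
\mathsf dY&=[K(K+1),K,\ell]Y+\partial P+KX+\ell\beta,\\
\mathsf dX&=[K^2-1,K,\ell]X+\ell P+\partial Z+\Lambda Y,\\
\mathsf dU&=[\ell K,\ell,\ell-1]U+\ell V+\partial Z,\\
\mathsf dV&=[\ell^2,\ell,\ell-1]V+\partial\omega P+\ell Z+(\Lambda-\omega)U,\\
\mathsf d(X-U)&=[K^2-1,K,\ell](X-U)+(2\ell\sigma+q\partial+\partial\omega)U+\Lambda Y .
\end{aligned}\tag{12}
$$
All five series vanish at index 1. Hence their coefficients at indices $N\ge1$ are polynomials with no terms of level 0.

**Lemma 7.** *Each $F\in\{Y,X,U,V,X-U\}$ satisfies $F_N\ge0$ for $N\ge1$ and $F^\flat_N\ge0$ for $N\ge2$.*

*Proof.* Use simultaneous induction. By (11), the induction hypothesis implies
$$
vY\le Q,\qquad v(X-U)\le vX\le B,\qquad vU\le P,\qquad vV\le C .
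$$
Lemma 4 then shows that each $v$-weight in (12) is nonnegative on the relevant support. This proves $F\ge0$. Every $u$-weight is at least $2N+2$, which gives $F^\flat\ge0$. ∎

Since $\beta^\flat=zB^\flat/2$, we also obtain
$$
Q^\flat-zP/2\ge\sigma Y^\flat\ge0\qquad(N\ge2). \tag{13}
$$

**Lemma 8.** *At indices $N\ge2$,*
$$
I:=V^\flat-zZ/2\ge0,\qquad J:=X^\flat-zV/2\ge z\omega Y/2 .
$$

*Proof.* We have $I_2=J_2=0$. Equations (3), (4) and (12) give
$$
\begin{aligned}
\mathsf dI={}&([\ell^2,\ell,\ell-1]-2u)I+\big(\partial\omega P+(\Lambda-\omega)U\big)^\flat\\
&+(\ell-1)\omega(Q^\flat-zP/2)+\tfrac z2\big((\Lambda-q-\omega)V+\sigma\omega r+q\partial Z\big),\\[3pt]
\mathsf dJ={}&([K^2-1,K,\ell]-2u)J+(\ell-1)I+\ell\sigma U^\flat+\partial\omega(Q^\flat-zP/2)+(\Lambda Y)^\flat\\
&+\tfrac z2\big(\Lambda(X-U)+\omega U+(2(\ell-1)\sigma+q\partial+\partial\omega)V\big).
\end{aligned}
$$
Since $I\le V$ and $J\le X$, the support conditions are those of Lemma 7. The induction principle gives first $I\ge0$ and then $J\ge0$.

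By (13), the terms of $\mathsf dJ$ after the first sum to at least
$$(\ell+1+2\sigma\partial)\omega Y^\flat\ge(N+1)\omega Y^\flat,$$
because $\omega Y_N^\flat$ has degree $N$. The $u$-weight is at least $2N+2$. Thus $J_{N+1}\ge uJ_N+\frac12\omega Y_N^\flat$, and the stated bound follows by induction. ∎

**Lemma 9.** *The series $F=\frac32zr-(1+zv)Y$ is nonnegative.*

*Proof.* The recurrences give the following coefficients of $\omega^1$.

| $N$ | $P$ | $\beta$ | $X$ | $Y$ | $r$ |
|---|---|---|---|---|---|
| 3 | $\frac{5u+v}8$ | $\frac18$ | $\frac18$ | $0$ | $\frac18$ |
| 4 | $\frac{9u^2+5uv}8$ | $\frac{4u+v}8$ | $\frac{7u+v}{16}$ | $\frac18$ | $\frac{11u+5v}{16}$ |

Also $Y_5=\omega(5u+v)/8$. Hence $F_N=0$ for $N\le3$, $F_4=\omega/16$ and $F_5=\omega(13u+7v)/32$.

Let $N\ge5$. From (8) and (12),
$$
\begin{aligned}
\mathsf dF={}&([K(K+1),K,\ell]-2\Delta)F+3r+\tfrac32z(S+\partial\omega r)+\tfrac z2(\Lambda+q)Y\\
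&-2uY-(1+zv)(\partial P+KX+\ell\beta).
\end{aligned}
$$
Since $K\le3\ell/2$ for $\ell\ge2$, equations (7) and (11) give
$$KX+\ell\beta\le\tfrac32(r+\partial P)-3\sigma Y-\tfrac12\ell\beta.$$
We also have $\frac32zvr=vF+v(1+zv)Y$ and $\beta\ge zP/2$. Therefore
$$
\mathsf dF\ge([K(K+1),K,\ell]-2\Delta-v)F+\Phi,\qquad \Phi=\tfrac14\ell zP+\tfrac32zS-\tfrac52(1+zv)\partial P .
$$
If the $v$-weight is negative, then $K(K+1+2k)<2N$. Neither $Q_N$ nor $Q_{N+1}$ then has a monomial of that type, so $F_{N+1}$ has none. It thus suffices to prove $\Phi_N\ge0$.

In the next two displays, the series on the right are at index $N-1$, and $N=\ell+\kappa+1$. By (1), (4) and (7),
$$
\begin{aligned}
2N\big((1+zv)\partial P\big)_N\le{}&\ell KP+\big(\ell(\ell+3)+2N-2\big)\sigma\partial P\\
&+\ell q\partial^2P+(\ell-1)(K+\sigma\partial)\partial Z .
\end{aligned}
$$
Substituting this and dropping nonnegative terms, we get
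$$
4N\Phi_N\ge\ell(\kappa-4K)P+\big((\ell-3)(\ell-4)+(6\ell+2)\kappa\big)\sigma\partial P+(\ell+11+6\kappa)K\partial Z .
$$
The first two terms sum to at least $\ell(3\kappa^2+\kappa-4K)P$. If $\ell=2$, then $\kappa\ge2$, so this is nonnegative. If $\ell\ge4$, then (9) shows that the whole expression is at least $KP$ times
$$
\tfrac45(3\kappa^2+\kappa)-4\ell+\tfrac{15}2(\ell-\kappa-1)\ \ge\ \tfrac1{10}(24\kappa^2-67\kappa+65)>0 .\qquad ∎
$$

## 6. The two main inequalities

Put
$$
g=\frac{(1-z\Delta)B-zp'/2}{\Delta^2},\qquad \mathcal A=[\ell K,K,\ell-1]-\Delta .
$$
The definitions give
$$
p'=K\sigma P+KqQ+\partial\omega(P+\sigma Q)=\Theta A-\Delta^2\big(K(X+\beta)-\partial\omega Y\big). \tag{14}
$$
Combining this with (4) and (6), we obtain
$$
\mathsf d(2g)=\mathcal A(2g)+(2-z\Delta)\big(K(X+\beta)-\partial\omega Y\big)-z\Theta\beta+3z\partial\omega w. \tag{15}
$$
Since $g_2=0$, the coefficients $g_N$ are polynomials for $N\ge2$.

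By Lemma 4 and the first expression in (14), every monomial of $p'_N$ satisfies $2N\le K(\ell+2k)$. Expanding $\Delta^{-2}$ in powers of $u/v$ therefore gives the following. If $K(\ell+2k)<2N$, then at type $(\ell,k)$,
$$
g_{N+1}=\sum_{i\ge0}(i+1)\frac{u^i}{v^{i+2}}\big((1-z\Delta)B\big)_{N+1}. \tag{16}
$$

**Lemma 10.** *The series $E=2g-z(X+U)$ is nonnegative at indices $N\ge2$.*

*Proof.* We have $E_2=0$. With $J$ and $F$ as in Lemmas 8 and 9, equations (11), (12) and (15) give
$$
\begin{aligned}
\mathsf dE={}&\mathcal AE+(2-z\Delta)(X-U)+\big(2(\ell-1)J-(\ell-2)z\omega Y\big)\\
&+z\big((\ell-1)\sigma X+(B^\flat-V)+q\partial U\big)+2\partial\omega F .
\end{aligned}
$$
Each term after the first is nonnegative by (11) and Lemmas 7–9.

The $v$-weight is $K(\ell+2k)+1-2N$. Where it is negative, (16) applies. We have
$$(1-z\Delta)B=B^\flat+zvB\ge zv^2(X+U),$$
so $g_{N+1}\ge X_N+U_N$ at such types. Hence $E_{N+1}\ge0$ there as well. ∎

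**Lemma 11.** *The series $H=zr+z(\sigma+2\Delta)Y-E$ is nonnegative at indices $N\ge2$.*

*Proof.* We have $H_2=0$ and $H=z(w+2\Delta Y-\beta+U)-2g$. Equations (6), (12) and (15) give $\mathsf dH=\mathcal AH+\Psi$, where
$$
\begin{aligned}
\Psi={}&(2+z\Delta)\Theta Y+(2-z\Delta)(2\Delta Y+U)-(2-3z\Delta)\partial P\\
&+z\big(2K\sigma w+2K\Delta Q-2B+\partial p-q\partial U+\ell V+\partial Z\big).
\end{aligned}
$$
Lemma 10 gives $H\le z(r+(\sigma+2\Delta)Y)$. Using this, (7) and (11), we obtain
$$
\Psi-(2K-1)vH\ \ge\ 2(\Theta+2\Delta)Y+z\Xi+\Upsilon,
$$
where
$$
\begin{aligned}
\Xi={}&\big((5K-3)u+(K-3)v\big)X+\ell(5u+v)\beta+(\partial Z+\Delta\partial\omega Y)\\
&+\big((6K-3)u^2+(2K-4)v^2\big)Y+u\big((2K-1)r-3vY\big),\\[3pt]
\Upsilon={}&-2(1-z\Delta)\partial P+(2-z\Delta)U+z\big(\partial p-2v\partial P-2P+\ell V-q\partial U\big).
\end{aligned}
$$
These expressions vanish at level 0, so assume $K\ge3$. Then $(\Theta+2\Delta)Y\ge0$. Also $\Xi\ge0$, because $Z\ge\sigma\omega Y$ and Lemma 9 gives $r\ge\frac23vY$.

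To treat $\Upsilon$, note three consequences of the definitions and (11):
$$
\begin{gathered}
\ell p-\mathsf dP=\sigma\partial\omega w\ge0,\qquad \ell V-2P\ge-2\sigma U,\\
\partial p\ge KP+(K+2)\sigma\partial P+q\partial^2P\ge K\sigma U+(K+2)\sigma\partial P+q\partial U .
\end{gathered}
$$
Expand $P_N$ and $U_N$ by (1), using $\mathsf dU\ge\ell\Pi U$. With the series on the right at index $N-1$, and $N=\ell+\kappa+1$, we get
$$
\begin{aligned}
N\Upsilon_N&\ge(\kappa+1)(\partial p-q\partial U)+(2\Delta-2Nv)\partial P+\big((\ell K-2N)\sigma+(N-2)\Delta\big)U\\
&\ge\big((\kappa+1)(K+2)\sigma+2\Delta-2Nv\big)\partial P+\big(N(K-2)\sigma+(N-2)\Delta\big)U .
\end{aligned}
$$
The multipliers of $u\partial P$, $uU$ and $vU$ are nonnegative. The multiplier of $v\partial P$ is $(\kappa-1)K$, and every monomial of $v\partial P$ has $\kappa\ge1$. Thus $\Upsilon\ge0$, and so
$$
\mathsf dH\ge(\mathcal A+(2K-1)v)H .
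$$
The $v$-weight is now $K(K+1+2k)-2N$. Where it is negative, Lemma 4 and (16) show that $H_{N+1}$ has no monomial of that type. The induction principle completes the proof. ∎

## 7. Proof of Theorem 1

Since $2A=2(1-z\Delta)B+z\Delta B$ and $p=p'-qw$, the series in (5) equals
$$
2\Delta^2g+2uvzw+z\Delta B+\tfrac z4(\mathcal NC-2\omega w).
$$
Substitute $2g=E+z(X+U)$ and $B=V+\sigma(X+U)+qY+2u\beta$. This gives
$$
\mathcal D_{N+1}=(u^2+v^2)E_{N+1}+2uvH_{N+1}+2u^2(X+U+\beta)_N+\tfrac14\Sigma_N, \tag{17}
$$
where, by (11),
$$
\Sigma=\big(\mathcal NZ-2\omega w+u(\mathcal N+4)V\big)+q(\mathcal N-2)U+v(\mathcal N-4)V .
$$
The first three terms of (17) are nonnegative by Lemmas 4, 7, 10 and 11. We check the three terms of $\Sigma$ at levels $\ell\ge4$.

**First term.** By (9),
$$\mathcal NZ-2\omega w\ge-\tfrac{N-1}2uzZ.$$
By Lemma 8,
$$u(\mathcal N+4)V\ge(N-1)uV^\flat\ge\tfrac{N-1}2uzZ.$$
So the first term is nonnegative.

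**Second term.** We have $(\mathcal N-2)U\ge(N-1)U^\flat\ge0$.

**Third term.** We have
$$(\mathcal N-4)V\ge(N-3)V-(N-1)uzV.$$
Since $V_N$ has degree $N$, a monomial of level at least 4 requires $N\ge4$. It requires $N\ge5$ if it is also divisible by $u$. The $u$-weight in (12) gives
$$2NV\ge(\ell^2+2N-2)uzV\ge(2N+14)uzV.$$
Finally, $(N-3)(2N+14)\ge2N(N-1)$ for $N\ge5$. So the third term is nonnegative.

Thus $\gamma_{i,j}(D_n)\ge0$ for $i\ge2$. The cases $i\le1$ were settled in Section 1. ∎

## References

[A] C. A. Athanasiadis, *Gamma-positivity in combinatorics and geometry*, Sém. Lothar. Combin. 77 (2018), B77i.

[C] C.-O. Chow, *On certain combinatorial expansions of the Eulerian polynomials*, Adv. in Appl. Math. 41 (2008), 133–157.

[CL] J. N. Chen and Z. Lin, *Combinatorics of the symmetries of ascents in restricted inversion sequences*, arXiv preprint, December 2021.

[FS] D. Foata and V. Strehl, *Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers*, Math. Z. 137 (1974), 257–264.

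[L] Z. Lin, *Proof of Gessel's γ-positivity conjecture*, Electron. J. Combin. 23(3) (2016), P3.15.

[P] T. K. Petersen, *A two-sided analogue of the Coxeter complex*, Electron. J. Combin. 25(4) (2018), P4.64. Numbering follows arXiv:1607.00086.

[S] J. R. Stembridge, *Coxeter cones and their h-vectors*, Adv. Math. 217 (2008), 1935–1961.

[V] M. Visontai, *Some remarks on the joint distribution of descents and inverse descents*, Electron. J. Combin. 20(1) (2013), P52.
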